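# A second-moment proof of the Stephan–Massoulié theorem on non-backtracking spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stephan and Massoulié located the outlying eigenvalues, bounded the bulk and estimated the leading eigenvectors of the non-backtracking matrix of a sparse weighted inhomogeneous random graph. We give a short, self-contained proof of their theorem. We approximately invert the centred Ihara–Bass matrix by summing over walks that contain at most one cycle, and control the errors by second moments and one counting lemma. The proof also removes the rank and delocalization hypotheses and improves the error terms.

## 1. Introduction

### 1.1 The theorem

Let $P$ be a symmetric $n\times n$ matrix with entries in $[0,1]$. Let $W$ be a random real symmetric matrix with $|W_{xy}|\le L$, where $L>0$. The graph $G$ on $[n]$ contains the edge $xy$, $x\ne y$, with probability $P_{xy}$. Write $X_{xy}$ for its indicator and set $X_{xx}=0$. The variables $X_{xy},W_{xy}$ with $x<y$ are independent.

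The non-backtracking matrix $B$ is indexed by the set $\vec G$ of oriented edges of $G$:
$$B_{(x,y),(u,v)}=W_{uv}\,\mathbf 1\{u=y,\ v\ne x\}.$$
A vector $v$ on the vertices is lifted to $\vec G$ by $(Tv)(x,y)=v(y)$. With $\circ$ the entrywise product, put
$$Q=P\circ\mathbb EW,\quad K=P\circ\mathbb E(W\circ W),\quad d=n\max_{x,y}P_{xy},\quad \rho=\|K\|,\quad \theta=\max(\sqrt\rho,L).$$
Let $\lambda_i$ and $\mu_j$ be the eigenvalues of $B$ and $Q$, listed with multiplicity by decreasing modulus. Let $\varphi_j$ be corresponding real orthonormal eigenvectors of $Q$. Set $r_0=\#\{j:|\mu_j|>\theta\}$ and $\tilde L=L/|\mu_1|$.

**Theorem 1** (Stephan–Massoulié [1, Theorem 2]). *There is an absolute constant $c$ with the following property. Let $\tau\in[1/d,1)$ satisfy $\tau\ge\theta^2/\mu_j^2$ for all $j\le r_0$. Let*
$$0<\ell\le\frac{\log n}{16\log d},\qquad C_0=3,\qquad \sigma=C_0|\mu_1|\tau^{\ell/2},$$
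*and suppose that*
$$n\ge n_0:=\exp\Big(c\,\frac{\max\{(\log d)^2,\log\log n\}}{\log(1/\tau)}\Big).$$
*With probability at least $1-c/\log n$, there is a permutation $\pi$ of $[r_0]$ such that:*

1. *$|\lambda_i-\mu_{\pi(i)}|\le\sigma$ for $i\le r_0$.*
2. *$|\lambda_i|<C_0^{1/\ell}\theta$ for $i>r_0$.*
3. *If $i\le r_0$, $j=\pi(i)$ and $\delta_i:=\min_{k\ne j}|\mu_j-\mu_k|\ge2\sigma$, then $\lambda_i$ has a unit eigenvector $\xi$ with*
$$\Big\langle\xi,\frac{T\varphi_j}{\|T\varphi_j\|}\Big\rangle\ge\Big(1-d^2\tilde L^2\frac{\rho}{\mu_j^2}\Big)_+^{1/2}-\frac{2\sigma}{\delta_i}.$$

This is somewhat stronger than the statement in [1], which involves a rank parameter $r\ge1$ and a delocalization parameter $b\ge1$. There, $C_0$ may be as large as $c(rbd\tilde L\log n/(1-\tau))^{25}$, where $d\tilde L\ge1$. The bound on $n_0$ also grows with $r$ and $b$, and part 3 has $rd^2$ in place of $d^2$.

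When $r_0\ge1$, the smallest allowed $\tau$ is $\theta^2/\mu_{r_0}^2$, by (1) below. The arXiv version of [1] prints the definition $\tau=\max_{\mu_i^2>\mu_1}\mu_1/\mu_i^2$. This agrees with $\theta^2/\mu_{r_0}^2$ for unweighted graphs, but it is not invariant under rescaling $W$. The proof in [1] works with the ratio $\theta/|\mu_{r_0}|$, and we follow that reading.

### 1.2 Previous proofs

Bordenave, Lelarge and Massoulié [2], building on [3], proved the result for Erdős–Rényi graphs and block models of constant degree. The proof in [1] extends their method, using tools from [4]. It has five stages:

- a coupling of neighbourhoods with Galton–Watson trees;
- computation and concentration of tree functionals;
- a telescoping decomposition of $B^\ell$ over tangle-free paths;
- several trace estimates of order growing with $n$;
- a Bauer–Fike argument for two coprime powers of $B$.

To my knowledge, this is still the simplest published route to Theorem 1. The 2026 hypergraph result [5] follows the same scheme.

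Other methods apply to related problems. The trace bound of [6] concerns centred matrices. Second moments of characteristic polynomials give sharp bounds for non-symmetric matrices with independent entries [7, 8], and bounds up to constant factors for some symmetric models [9]. The polynomial method treats regular graphs [10] and degree-regular block models [11]. None of these results gives Theorem 1.

### 1.3 What is new

Our proof uses none of the five stages above and quotes no theorem about random graphs or random matrices. It gives the following stronger statement. For $j\le r_0$ define
$$g_k=\langle P\mathbf 1,K^k(\varphi_j\circ\varphi_j)\rangle,\qquad g=\sum_{k\ge0}\mu_j^{-2k}g_k,\qquad \alpha_j=\sqrt{g_0/g}.$$

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $\kappa\ge\max(d,\log n,10)$ and suppose that $\varepsilon:=\kappa^Cn^{-1/2}\le1$. With probability at least $1-1/\kappa$, there are an integer $0\le s\le r_0$ and a permutation $\pi$ of $[s]$ such that:*

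1. *$|\lambda_i-\mu_{\pi(i)}|\le\varepsilon\theta$ for $i\le s$.*
2. *All $\lambda_i$ and $\mu_i$ with $i>s$ have modulus at most $(1+4/\kappa)\theta$.*
3. *If $i\le s$, $j=\pi(i)$ and $\delta:=\min\big(1,\min_{k\ne j}|\mu_j-\mu_k|/\theta\big)\ge\varepsilon$, then $\lambda_i$ is real and simple, and has a unit eigenvector $\xi$ with*
$$\Big|\Big\langle\xi,\frac{T\varphi_j}{\|T\varphi_j\|}\Big\rangle-\alpha_j\Big|\le\frac\varepsilon\delta .$$

Nothing is assumed about ranks, delocalization or minimum expected degrees. For $d=n^{o(1)}$, taking $\kappa=n^{o(1)}$ gives an outlier error of $n^{-1/2+o(1)}\theta$, whereas $\sigma\ge n^{-1/32}|\mu_1|$. Taking $\kappa$ to be a small power of $n$ instead gives a polynomially small error in the bulk bound.

**The idea.** The Ihara–Bass formula reduces the problem to finding the $z$ for which an $n\times n$ matrix $H$ is singular. Formally, $H^{-1}$ is the generating function of all non-backtracking walks. High-order terms of this series are hard to estimate, because rare subgraphs with several cycles (tangles) carry exponentially many walks.

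We centre the weights and keep only walks with at most one cycle. In any fixed graph, the number of such walks grows only polynomially with their length. Their generating function $R$ is still an approximate inverse, because the error comes from walks with two cycles, whose second moment carries a factor $1/n$. Two matrix multiplications then give
$$R\,H\,\big(I+z(R-I)Q\big)=I-zQ+\text{a small error},$$
and Theorem 2 is read off from this factorization.

**Credit.** The weighted Ihara–Bass formula is from [12], and [6] uses such a formula for centred matrices. Second moments of centred path sums appear in [13, 14]. Summing along chains of degree-two vertices by powers of $K$ is as in [1, 4]. Approximate inverses and self-avoiding path expansions play a related role for the Sherrington–Kirkpatrick model [15, 16].

## 2. Preliminaries

We have $Q_{xy}^2\le P_{xy}K_{xy}\le(d/n)K_{xy}$ and $|Q_{xy}|\le dL/n$. Therefore
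$$\sum_j\mu_j^2\le\frac dn\langle\mathbf 1,K\mathbf 1\rangle\le d\rho,\qquad r_0\le d,\qquad|\mu_1|\le dL.\tag{1}$$
For $j\le r_0$ we also have
$$\|\varphi_j\|_\infty\le d/\sqrt n,\qquad g_k\le d^2\rho^k,\qquad g_0\ge1/d.\tag{2}$$
Indeed, the rows of $Q$ have norm at most $dL/\sqrt n$, and $\varphi_j=Q\varphi_j/\mu_j$ with $|\mu_j|>L$. This gives the first bound. The second follows since $\|P\mathbf 1\|\le d\sqrt n$. For the third, Cauchy–Schwarz gives $(Q\varphi_j)(x)^2\le dL^2\sum_yP_{xy}\varphi_j(y)^2$, and summing over $x$ gives $\mu_j^2\le dL^2g_0$.

### Theorem 2 implies Theorem 1

We may assume $\log n>c$, since otherwise the probability bound is vacuous. Thus $n$ is as large as we wish. From $\tau\ge1/d$ and $n\ge n_0$ we get
$$\log n\ge c\log d,\qquad \log d\ge\log(1/\tau)\ge1/\log n.$$
In particular $\ell\le(\log n)^2$. Take $\kappa=n^{1/(4C)}$, so that $\varepsilon=n^{-1/4}$. For $c$ large we have $\kappa\ge\max(d,10(\log n)^2)$, so Theorem 2 applies and $1/\kappa\le c/\log n$.

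For $j\le r_0$,
$$|\mu_j|/\theta\ge\tau^{-1/2}\ge1+\frac1{2\log n}>1+\frac4\kappa .$$
Hence $s=r_0$. Part 2 follows from $1+4/\kappa\le1+1/\ell<3^{1/\ell}$. For the other parts we may assume $r_0\ge1$, so $\theta\le|\mu_1|$. Part 1 follows from
$$\sigma\ge|\mu_1|d^{-\ell/2}\ge|\mu_1|n^{-1/32}\ge\varepsilon|\mu_1|.$$

In part 3, $\delta=\min(1,\delta_i/\theta)\ge\delta_i/(2|\mu_1|)\ge\varepsilon$, and so $\varepsilon/\delta\le2\sigma/\delta_i$. Finally, $KP\mathbf 1\le dK\mathbf 1\le dL^2P\mathbf 1$ entrywise, so $g_k\le(dL^2)^kg_0$. By (1),
$$\alpha_j^2\ge1-dL^2/\mu_j^2\ge1-d^2\tilde L^2\rho/\mu_j^2.\qquad\square$$

### Conventions for the proof of Theorem 2

Write $x\lesssim y$ if $x\le\kappa^py$ for an absolute constant $p$ that does not depend on $C$. The constant $C$ is chosen last. Since $\sqrt n\ge\kappa^C$, any quantity $\lesssim n^{-1/2}$ may be assumed smaller than any prescribed power of $1/\kappa$.

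The theorem is invariant under rescaling $W$, so we assume
$$\theta=q:=1-1/\kappa.$$
Put $N=\lceil\kappa^2\rceil$, so that $N\lesssim1$ and $q^N\le1/n$. Throughout, $z$ is a complex number with $|z|\le q$.

Let $A=X\circ W$. Put $a_{xy}=A_{xy}-Q_{xy}$ for $x\ne y$, and $a_{xx}=0$. For every pair $e$ of distinct vertices,
$$|a_e|\le q+\kappa/n\le1,\qquad\mathbb Ea_e=0,\qquad\mathbb Ea_e^2=K_e-Q_e^2,\qquad\mathbb E|a_e|\le2\kappa/n.\tag{3}$$

## 3. Two identities

For a complex symmetric matrix $w$ with zero diagonal and $|w_{xy}|<1$, define the symmetric matrix $H(w)$ by
$$(H(w)v)_x=v_x-\sum_{y\ne x}w_{xy}\,\frac{v_y-w_{xy}v_x}{1-w_{xy}^2}.$$

### The Ihara–Bass formula

For $f\in\mathbb C^{\vec G}$, set
$$(Vf)(x,y)=f(x,y)+zW_{xy}f(y,x),\qquad(Sf)(x)=\sum_{y:(x,y)\in\vec G}W_{xy}f(x,y).$$
Then $I-zB=V-zTS$. Since $\|V-I\|\le q$, the matrix $V$ is invertible and $\|V^{-1}\|\le\kappa$. Inverting its $2\times2$ blocks gives
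$$(V^{-1}Tv)(x,y)=\frac{v_y-zW_{xy}v_x}{1-z^2W_{xy}^2}.$$
Thus $H(zA)=I-zSV^{-1}T$. Using $\det(I-M_1M_2)=\det(I-M_2M_1)$, we obtain
$$\det(I-zB)=\det V\,\det H(zA),\qquad(I-zB)V^{-1}T=T\,H(zA).\tag{4}$$

### The approximate inverse

All walks below are in the complete graph on $[n]$, and walks of length zero are allowed. A walk $\gamma=(\gamma_0,\dots,\gamma_k)$ is *non-backtracking* if $\gamma_{t-1}\ne\gamma_{t+1}$ for $0<t<k$. It is a *path* if its vertices are distinct. Its graph consists of the vertices and undirected edges it visits. For any graph, let $\chi$ be the number of vertices minus the number of edges.

Call a walk **admissible** if it is non-backtracking, has length at most $N$, and its graph contains at most one cycle. The walk may go round that cycle many times. Admissibility is preserved by reversal and by deleting the first step.

An **exit** is a non-backtracking walk that is not admissible but becomes admissible when its first step is deleted. Every exit has length $N+1$ or has a graph with $\chi\le-1$.

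Put $w=za$ and $a(\gamma)=\prod_{t=1}^ka_{\gamma_{t-1}\gamma_t}$. Attach to a walk of length $k$ the row vector $z^ka(\gamma)\mathbf e_{\gamma_k}$, where the $\mathbf e_x$ are the standard basis rows. Sum these vectors over three families of walks:

- $R_y$ is the sum over admissible walks starting at $y$;
- $Z_{xy}$ is the sum over admissible walks starting at $y$ that do not begin with the step $(y,x)$;
- $F_{xy}$ is the sum over exits beginning with the step $(x,y)$.

Here $x\ne y$. Let $R$ and $F$ be the matrices with rows $R_y$ and $F_{xy}$. By reversal of walks, $R$ is symmetric.

**Lemma 3.** *We have $H(w)R=I-E$, where $E$ has rows*
$$E_x=\sum_{y\ne x}\frac{F_{xy}-w_{xy}F_{yx}}{1-w_{xy}^2}.$$

*Proof.* The admissible walks beginning with $(x,y)$ sum to $w_{xy}Z_{xy}-F_{xy}$. Hence
$$R_x=\mathbf e_x+\sum_{y\ne x}(w_{xy}Z_{xy}-F_{xy}),\qquad R_y=Z_{xy}+w_{xy}Z_{yx}-F_{yx}.\tag{5}$$
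The second equation, used for both $(x,y)$ and $(y,x)$, gives
$$R_y-w_{xy}R_x=(1-w_{xy}^2)Z_{xy}+w_{xy}F_{xy}-F_{yx}.$$
Substitute this and the first equation of (5) into the definition of $H(w)R$. The terms in $Z$ cancel, leaving $\mathbf e_x-E_x$. $\square$

## 4. The counting lemma

Let $\hat K_{xy}=K_{xy}+1/(\kappa n)$. Then
$$\|\hat K\|\le q^2+1/\kappa\le1,\qquad\frac1{\kappa n}\le\hat K_{xy}\le\frac\kappa n.$$
The rows of $\hat K$ have norm at most $\kappa/\sqrt n$. Writing $\hat K^t=\hat K\hat K^{t-2}\hat K$ when $t\ge2$, we get
$$(\hat K^t)_{xy}\le\kappa^2/n\qquad(t\ge1).\tag{6}$$

A **diagram** $\Delta$ is an ordered tuple of at most six admissible walks. Its graph $\Gamma$ is the union of their graphs. We write
$$\chi(\Delta)=\chi(\Gamma),\qquad\omega(\Delta)=\prod_{e\text{ edge of }\Gamma}\hat K_e.$$

**Lemma 4.** *For $j\in\{-1,0,1,2\}$, we have $\sum_{\chi(\Delta)\le j}\omega(\Delta)\lesssim n^j$.*

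*Proof.* The graph $\Gamma$ of a diagram has at most $6(N+1)$ vertices, $6N$ edges and six components. Fix the value $\chi=6-h$, where $h\ge0$.

*Diagrams with a given graph.* The cycle space of $\Gamma$ over $\mathbb F_2$ has dimension $\#\text{components}-\chi\le h$. So $\Gamma$ has at most $2^h$ cycles. It also has at most $2^h$ paths from one given vertex to another, since any two differ by an element of the cycle space.

A non-backtracking walk in a tree is a path. In a connected graph with one cycle, a non-backtracking walk that leaves the cycle cannot return to it. Hence an admissible walk is either a path, or a path followed by some steps in one direction round a cycle and then another path.

Choosing the paths, the oriented cycle and the number of steps shows that $\Gamma$ contains $\lesssim8^h$ admissible walks. So it is the graph of $\lesssim8^{6h}$ diagrams.

*The sum over graphs.* Call a vertex a *node* if it is an endpoint of one of the walks or has degree at least three. All other vertices have degree two, because the walks do not backtrack. There are at most 12 endpoints, and $\sum_v(\deg v-2)=-2\chi$. So the number $\nu$ of nodes is at most
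$$12+(24-2\chi)=2h+24.$$
Every component contains a node. The edges therefore split into $\nu-\chi\le3h+18$ chains, each joining two nodes (possibly equal) with no node in its interior.

Number the nodes, and describe the shape of $\Gamma$ by giving $\nu$ and listing the two ends and the length of each chain. There are at most $\kappa^{O(h+1)}$ descriptions. For each description, sum $\prod_e\hat K_e$ over all assignments of labels in $[n]$ to the vertices, dropping the requirement that labels be distinct. Summing over the interior of a chain of length $t$ gives an entry of $\hat K^t$. By (6), the total is at most
$$n^\nu(\kappa^2/n)^{\nu-\chi}\le\kappa^{6h+36}n^{6-h}.$$

Altogether, diagrams with $\chi=6-h$ contribute at most $\kappa^{p(h+1)}n^{6-h}$ for an absolute constant $p$. Since $\kappa^p/n\le1/2$, summing over $h\ge6-j$ proves the lemma. $\square$

A **monomial** on $\Delta$ is the product $Y$ of $a(\gamma)$ over its walks, with one permitted change. Up to two walks of length one may be *marked*. The factor $a_e$ of a marked walk is replaced by $X_e$ or by $a_e^m$ for some $m\ge1$, and we call $e$ a marked edge.

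By independence, $\mathbb EY$ factorizes over edges. By (3), an unmarked edge contributes zero if it is traversed once, and at most $K_e$ in absolute value otherwise. A marked edge contributes at most $2\kappa/n\le2\kappa^2\hat K_e$. Thus
$$|\mathbb EY|\le4\kappa^4\omega(\Delta),\qquad\mathbb EY=0\ \text{ if an unmarked edge is traversed exactly once.}\tag{7}$$

## 5. Second moments

Put $R_+=R-I$. For $j\le r_0$, write $\varphi=\varphi_j$ and define $\zeta\in\mathbb C^{\vec G}$ by $\zeta(x,y)=Z_{xy}\varphi$. Expand
$$\zeta=\sum_{k=0}^Nz^k\zeta_k,\qquad\zeta_0=T\varphi.$$
This will be our approximate eigenvector.

**Lemma 5.** *With probability at least $1-1/\kappa$, all degrees in $G$ are at most $4\kappa$, and the following hold for all $|z|\le q$, $j\le r_0$ and $0\le k,l\le N$:*

- (a) $\|R\|\lesssim n^{1/2}$ *and* $\|R_+Q\|\lesssim1$;
- (b) $\|E\|+\|F\|\lesssim n^{-1/2}$;
- (c) $\|RQR_+Q\|+\|(R_+Q)^2\|\lesssim n^{-1/2}$;
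- (d) $|\langle\zeta_k,\zeta_l\rangle-\mathbf 1_{k=l}\,g_k|\lesssim n^{-1/2}$.

*Proof.* We first prove the bounds in $L^2(\mathbb P)$, using the Frobenius norm $\|\cdot\|_{\mathrm F}$. Uniformity in $z$ follows from the triangle inequality:
$$\Big(\mathbb E\sup_{|z|\le q}\Big\|\sum_kz^kM_k\Big\|_{\mathrm F}^2\Big)^{1/2}\le\sum_kq^k\big(\mathbb E\|M_k\|_{\mathrm F}^2\big)^{1/2}.\tag{8}$$
In each case we expand a square as a sum of monomials, and apply (7) and Lemma 4. Write $R=\sum_{k=0}^Nz^kR^{(k)}$. Note that $|Q_{xy}|\le\kappa/n$ and $|(Q^2)_{xy}|\le\kappa^2/n$.

(a) The terms of $\|R^{(k)}\|_{\mathrm F}^2$ are products $a(\gamma)a(\gamma')$ for two walks with the same endpoints. These diagrams are connected, so $\chi\le1$ and the expectation is $\lesssim n$. In $\|R^{(k)}Q\|_{\mathrm F}^2$, the two walks have the same starting point and the term has coefficient $(Q^2)_{\gamma_k\gamma'_k}$. So the expectation is $\lesssim1$.

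(b) Expanding the denominator in Lemma 3 gives
$$E=\sum_{m\ge0}\sum_{k=1}^{N+1}(-1)^mz^{k+m}E^{(k,m)}.$$
Each exit $\gamma$ of length $k$ contributes $a_{\gamma_0\gamma_1}^ma(\gamma)$ to one entry of $E^{(k,m)}$. The column is $\gamma_k$, and the row is $\gamma_0$ for even $m$ and $\gamma_1$ for odd $m$.

An exit is a marked step followed by an admissible walk. So the terms of $\|E^{(k,m)}\|_{\mathrm F}^2$ are monomials on connected diagrams of four walks. If $k\le N$, their graphs contain more than one cycle, so $\chi\le-1$. Hence, uniformly in $m$,
$$\mathbb E\|E^{(k,m)}\|_{\mathrm F}^2\lesssim n^{-1}\quad(k\le N),\qquad\mathbb E\|E^{(N+1,m)}\|_{\mathrm F}^2\lesssim n.$$
Now (8) and $q^N\le1/n$ give the bound on $E$. The same argument, with $m=0$ and row index $(\gamma_0,\gamma_1)$, applies to $F$.

(c) Both matrices are sums of terms $z^{k+l}R^{(k)}QR^{(l)}Q$ with $l\ge1$. We have
$$\|R^{(k)}QR^{(l)}Q\|_{\mathrm F}^2=\sum Q_{\gamma_k\beta_0}\,Q_{\gamma'_k\beta'_0}\,(Q^2)_{\beta_l\beta'_l}\;a(\gamma)a(\gamma')a(\beta)a(\beta').$$
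The sum is over admissible $\gamma,\gamma'$ of length $k$ with $\gamma_0=\gamma'_0$, and admissible $\beta,\beta'$ of length $l$. Each coefficient is $\lesssim n^{-3}$ in absolute value.

The diagram has at most three components. If $\chi=3$, then $\beta$ alone forms a tree component. It is then a path of positive length, and the expectation vanishes by (7). So only $\chi\le2$ contributes, and the total is $\lesssim n^{-1}$.

(d) We have
$$\langle\zeta_k,\zeta_l\rangle=\sum\varphi(\gamma_k)\varphi(\gamma'_l)\;X_{xy}\,a(\gamma)a(\gamma').$$
The sum is over $x\ne y$ and admissible walks $\gamma,\gamma'$ from $y$, of lengths $k,l$, that do not begin with $(y,x)$. These are connected diagrams of three walks, with $(x,y)$ marked. By (2), each coefficient is at most $\kappa^2/n$ in absolute value.

*Variance.* Monomials $Y,Y'$ on edge-disjoint diagrams $\Delta,\Delta'$ are independent. Otherwise the six-walk diagram $(\Delta,\Delta')$ is connected. Since $\hat K_e\le1$, (7) gives
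$$|\mathrm{Cov}(Y,Y')|\lesssim\omega(\Delta,\Delta')+\omega(\Delta)\omega(\Delta')\le2\omega(\Delta,\Delta').$$
The variance is therefore $\lesssim n^{-2}\cdot n=n^{-1}$.

*Mean.* Diagrams with $\chi\le0$ contribute $\lesssim n^{-1}$ in absolute value. The other diagrams are trees. In a tree, $x\gamma$ and $x\gamma'$ are paths, so by (7) only $\gamma=\gamma'$ contributes. These terms require $k=l$, and they sum to
$$\sum_{x_0,\dots,x_{k+1}\text{ distinct}}P_{x_0x_1}\prod_{t=1}^k(K-Q\circ Q)_{x_tx_{t+1}}\;\varphi(x_{k+1})^2.$$
This becomes $g_k$ if we remove $Q\circ Q$ and the distinctness condition.

Since $Q\circ Q\le(d/n)K$, the first change costs at most $(kd/n)g_k\lesssim n^{-1}$. For the second, use $P\le\kappa^2\hat K$ entrywise and (6). For each of the $\lesssim1$ pairs $t<t'$, sequences with $x_t=x_{t'}$ contribute at most
$$\frac{\kappa^4}n\sum_u(\hat K^t\mathbf 1)_u\,(\hat K^{t'-t})_{uu}\,(\hat K^{k+1-t'}\mathbf 1)_u\le\frac{\kappa^6}n.$$
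This proves (d) in $L^2$.

*Probability.* We have bounded at most $6+r_0(N+1)^2\le\kappa^6$ random variables in $L^2$. By Markov's inequality, with probability at least $1-\kappa^{-2}$ none exceeds $\kappa^4$ times its bound. Also $\mathbb E\exp(\deg x)\le\exp(2d)$, so the probability that some degree exceeds $4\kappa$ is at most $n\exp(-2\kappa)\le\exp(-\kappa)$. The two failure probabilities sum to less than $1/\kappa$. $\square$

The rest of the proof is deterministic and takes place on this event.

## 6. The eigenvalues

**Lemma 6.** *For $|z|\le q$, the matrices $R$ and $U:=I+zR_+Q$ are invertible, and*
$$R\,H(zA)\,U=I-zQ+\mathcal E(z),\qquad\|\mathcal E(z)\|\lesssim n^{-1/2}.\tag{9}$$

*Proof.* We first show that $M:=H(zA)-H(za)+zQ$ satisfies $\|M\|\lesssim1/n$. Let $f_m(t)=t^m/(1-t^2)$. Then
$$M_{xy}=f_3(za_{xy})-f_3(zA_{xy})\quad(x\ne y),\qquad M_{xx}=zQ_{xx}+\sum_{y\ne x}\big(f_2(zA_{xy})-f_2(za_{xy})\big).$$
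For $|t|\le q$ and $m\in\{2,3\}$ we have $|f_m'(t)|\le4\kappa^2|t|$. The segment from $za_{xy}$ to $zA_{xy}$ has length at most $\kappa/n$, and it lies in $|t|\le\min(q,X_{xy}+\kappa/n)$. So each difference above is at most $4\kappa^3(X_{xy}+\kappa/n)/n$ in modulus. By the degree bound, all absolute row and column sums of $M$ are $\lesssim1/n$, and hence so is $\|M\|$.

Transposing Lemma 3 gives $R\,H(za)=I-E^{\mathsf T}$. Therefore
$$R\,H(zA)=I-zRQ+(RM-E^{\mathsf T}).$$
Since $(I-zRQ)U=I-zQ-z^2RQR_+Q$, the identity in (9) holds with
$$\mathcal E=-z^2RQR_+Q+(RM-E^{\mathsf T})U.$$
Lemma 5(a)–(c) gives the bound on $\mathcal E$.

Finally, $H(za)R=I-E$ and $U(I-zR_+Q)=I-z^2(R_+Q)^2$. Both right-hand sides are within $1/2$ of $I$, so $R$ and $U$ are invertible. $\square$

*Proof of Theorem 2, parts 1 and 2.* Choose $0<\eta\lesssim n^{-1/2}$ so that $\|\mathcal E(z)\|\le\eta/(2\kappa)$ for all $|z|\le q$. For $t\in[0,1]$ and $|\lambda|>1/q$, consider the analytic function
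$$\Phi_t(\lambda)=\det\big(I-Q/\lambda+t\,\mathcal E(1/\lambda)\big).$$
In this region the zeros of $\Phi_0$ are the eigenvalues of $Q$. By (4) and Lemma 6, the zeros of $\Phi_1$ are the eigenvalues of $B$. Both statements hold with multiplicity.

The matrix $I-Q/\lambda$ is normal. So if $\Phi_t(\lambda)=0$, then $|1-\mu_j/\lambda|\le\eta/(2\kappa)$ for some $j$. This gives $|\lambda|\le2|\mu_j|\le2\kappa$, and then $|\lambda-\mu_j|\le\eta$. Thus every zero of every $\Phi_t$ lies in one of the closed discs $D_j$ with centre $\mu_j$ and radius $\eta$.

Only discs with $j\le r_0$ can meet the annulus
$$(1+3/\kappa)\theta\le|\lambda|\le(1+4/\kappa)\theta.$$
Their diameters sum to at most $2\kappa\eta<\theta/\kappa$. So some circle $|\lambda|=\varrho$ in the annulus meets no disc. As $\kappa\ge10$, we have $\varrho>1/q$. Let $D_1,\dots,D_s$ be the discs outside this circle.

Surround each connected component of $D_1\cup\dots\cup D_s$ by a contour in $|\lambda|>\varrho$ that meets no disc and encloses no other component. By the argument principle, the number of zeros of $\Phi_t$ inside it does not depend on $t$. So each component contains equally many eigenvalues of $B$ and of $Q$. Each component has diameter at most $2\kappa\eta\le\varepsilon\theta$, and all other eigenvalues of both matrices have modulus less than $\varrho$. $\square$

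## 7. The eigenvectors

*Proof of Theorem 2, part 3.* Write $\lambda=\lambda_i$, $\mu=\mu_j$, $\varphi=\varphi_j$ and $z=1/\lambda$. Since $\delta\theta\ge\varepsilon\theta>2\eta$, the disc $D_j$ is disjoint from the others. It therefore contains exactly one eigenvalue of the real matrix $B$. So $\lambda$ is simple and real, and all matrices below are real.

Write $x\approx y$ if $\|x-y\|\lesssim n^{-1/2}/\delta$. Such errors are smaller than any prescribed power of $1/\kappa$, because $n^{-1/2}/\delta\le\kappa^{-C}$.

Let $u$ be a real unit vector with $(I-zQ+\mathcal E)u=0$ and $\langle u,\varphi\rangle\ge0$. Then
$$\|(\mu-Q)u\|\le|\mu-\lambda|+|\lambda|\,\|\mathcal E\|\le2\eta.$$
So the component of $u$ orthogonal to $\varphi$ has norm at most $2\eta/(\delta\theta)$, and $u\approx\varphi$.

Lemma 6 gives $H(zA)Uu=0$. By (4), the vector $\psi=V^{-1}TUu$ therefore satisfies $B\psi=\lambda\psi$. We now show that $\psi\approx\zeta$.

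By Lemma 5(a), $\|U\|\lesssim1$ and $\|R_+\varphi\|=\|R_+Q\varphi\|/|\mu|\lesssim1$. As $|z\mu-1|\le\eta$,
$$Uu\approx U\varphi=\varphi+z\mu R_+\varphi\approx R\varphi.$$
The second equation of (5) gives, for $(x,y)\in\vec G$,
$$(V\zeta-TR\varphi)(x,y)=zQ_{xy}\,\zeta(y,x)+F_{yx}\varphi.$$
Lemma 5(d) and (2) give $\|\zeta\|\lesssim1$. Together with Lemma 5(b), this shows that $V\zeta\approx TR\varphi$. Since $\|T\|^2=\max_x\deg x\le4\kappa$ and $\|V^{-1}\|\le\kappa$, we conclude that $\psi\approx\zeta$.

Finally, Lemma 5(d) and $\zeta_0=T\varphi$ give
$$\|T\varphi\|^2\approx g_0,\qquad\langle\psi,T\varphi\rangle\approx g_0,\qquad\|\psi\|^2\approx\sum_{k=0}^Nz^{2k}g_k\approx g.$$
The last step uses $g_k\le\kappa^2$, $|z^{2k}-\mu^{-2k}|\le2k\eta$ and $|\mu|^{-N}\le q^N\le1/n$. By (2), $1/\kappa\le g_0\le g\lesssim1$. Hence $\psi$ and $T\varphi$ are nonzero, and $\xi=\psi/\|\psi\|$ satisfies
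$$\Big\langle\xi,\frac{T\varphi}{\|T\varphi\|}\Big\rangle\approx\frac{g_0}{\sqrt{g\,g_0}}=\alpha_j.$$
For $C$ large enough the error is at most $\varepsilon/\delta$. This completes the proofs of Theorems 2 and 1. $\square$
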